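\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\DblCat}{\mathrm{DblCat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\whi}{\mathrm{whi}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Eadj}{E_{\mathrm{adj}}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bW}{\mathbb W}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfV}{\mathbf V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hc}{\mathbin{|}}
\newcommand{\vc}{\mathbin{/}}

\newlist{rome}{enumerate}{1}
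\setlist[rome]{label=\textnormal{(\roman*)}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The weakly horizontally invariant model structure]{A short construction of the model structure for weakly horizontally invariant double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moser, Sarazola, and Verdugo that the weakly horizontally invariant double categories are the fibrant objects of a model structure on $\DblCat$ with the canonical trivial fibrations. The proof rests on two explicit trivial fibrations: a quotient by coherent isomorphisms, and the projection from a mapping path object. It needs no auxiliary model structure and no general description of the squares in a pushout.

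The weak equivalences are the double functors inducing a double biequivalence between fibrant replacements. We also show by an example that the one-step replacement of the original paper cannot be used in this description.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to construct, by elementary means, a known homotopy theory of double categories. A double category is \emph{weakly horizontally invariant} when its vertical morphisms can be transported along horizontal equivalences. Moser, Sarazola, and Verdugo show in \cite{whi} that these are the fibrant objects of a model structure on the category $\DblCat$ of small double categories and double functors. This model structure contains Lack's homotopy theory of $2$-categories \cite{Lack2Cat,LackBicat}, and it is the one adapted to Moser's nerve \cite{Moser}. We give a new proof of their main result, \cite[Theorem A]{whi}, together with a description of the weak equivalences.

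\begin{theoremA}\label{thmA}
The category $\DblCat$ admits a cofibrantly generated model structure whose fibrant objects are the weakly horizontally invariant double categories, and in which a double functor is a trivial fibration exactly when it is surjective on objects, full on horizontal and vertical morphisms, and fully faithful on squares. A double functor is a weak equivalence exactly when it induces a double biequivalence between fibrant replacements.
\end{theoremA}

We know of two earlier approaches. The one in \cite{whi} analyzes the cell complexes built from three anodyne maps, compares them with a replacement built from a fourth, and obtains factorizations by a pullback construction. The more recent one in \cite{equivs} treats all cofibrantly generated model structures with these trivial fibrations, and proves much more than Theorem~\ref{thmA}. It passes through a description of pushouts of double categories and through the gregarious model structure of Campbell \cite{Camp}, who also found the model structure of Theorem~\ref{thmA} independently. It relies on the existence theorem of Guetta, Moser, Sarazola, and Verdugo \cite{GMSV}, and hence on Smith's theorem and the theory of accessible categories.

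Our proof uses a single anodyne map and two constructions. The first collapses a coherent system of invertible globular squares, and the resulting quotient map is a trivial fibration. The two pushouts that we need to understand are recognized as such quotients by their universal properties, so their squares never have to be described. The second is a path object. It makes each trivial cofibration with fibrant source into a deformation retract, a property which passes to pushouts. The rest is formal. From homotopy theory we use only the small object argument and the elementary recognition theorem \cite[Theorem 2.1.19]{Hovey}. Companions, gregarious equivalences, the Gray tensor product, and localization play no part, and no result of \cite{MSV,whi,equivs,GMSV} is assumed.

Several ideas are borrowed. The generating maps and the definition of weak equivalences through a replacement come from \cite{whi}. The path object is a double categorical version of Lack's, used as in Brown's factorization lemma \cite{Brown}. Pushouts of trivial fibrations are the usual route to left properness, for which see \cite{Lack2Cat,equivs}. The cardinality argument at the end is a countable case of Smith's \cite{Beke}. Smaller debts are recorded where they occur.

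In one respect our statement differs from the detailed version \cite[Theorem 3.20]{whi}. There, the weak equivalences are defined using a replacement $(-)^{\whi}$ which attaches cells only once, whereas we iterate. This change is necessary.

\begin{theoremA}\label{thmB}
There is a weak equivalence $F$ in the model structure of Theorem~\ref{thmA} such that $F^{\whi}$ is not a double biequivalence.
\end{theoremA}

A model structure is determined by its cofibrations and fibrant objects \cite[Proposition E.1.10]{Joyal}. Theorem~\ref{thmB} therefore corrects the description of the weak equivalences in \cite{whi}, and leaves \cite[Theorem A]{whi} as it stands.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the double category theory that we need. In Section~\ref{sec:MS} we define the classes of maps and state the theorem in full. The two constructions occupy Section~\ref{sec:constr}, and the proof is finished in Section~\ref{sec:proof}. Section~\ref{sec:example}, on which nothing else depends, proves Theorem~\ref{thmB}.

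\section{Preliminaries on double categories}\label{sec:prelim}

In this section we fix notation and prove a few facts about invertibility. All double categories and double functors are strict. The category $\DblCat$ is locally finitely presentable, and its filtered colimits are computed on the sets of objects, morphisms, and squares.

\begin{notation}
A square with left side $u$, right side $w$, top $a$, and bottom $a'$ is called a square $\alpha\colon u\to w$ \textbf{over} $(a,a')$. We write $\alpha\hc\beta$, or $\beta\alpha$, for the horizontal composite with $\alpha$ on the left, and $\alpha\vc\beta$ for the vertical composite with $\alpha$ on top. The identity squares for these compositions are $\id_u$ and $e_a$, respectively.

A double category $\bA$ has an underlying horizontal $2$-category $\bfH\bA$, whose $2$-morphisms are the squares with trivial vertical sides, and likewise an underlying vertical $2$-category $\bfV\bA$. A $2$-morphism of either one is called a \textbf{globular square}.
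\end{notation}

\subsection{Weakly horizontally invertible squares}

\begin{defn}
The $2$-category $\bfS\bA$ has the vertical morphisms of $\bA$ as objects and the squares as morphisms. Given $\alpha,\beta\colon u\to w$ over $(a,a')$ and $(b,b')$, a $2$-morphism $\alpha\Rightarrow\beta$ is a pair of $2$-morphisms $\varphi\colon a\Rightarrow b$ and $\varphi'\colon a'\Rightarrow b'$ of $\bfH\bA$ with $\varphi\vc\beta=\alpha\vc\varphi'$.

A \textbf{horizontal equivalence} is an equivalence in $\bfH\bA$, and a \textbf{weakly horizontally invertible square} is an equivalence in $\bfS\bA$.
\end{defn}

\begin{rem}\label{rem:transport}
Given $\alpha$ and invertible $\varphi,\varphi'$, there is exactly one $\beta$ for which $(\varphi,\varphi')$ is a $2$-morphism $\alpha\Rightarrow\beta$, namely $\varphi^{-1}\vc\alpha\vc\varphi'$, and this $2$-morphism is invertible. Thus, on hom-categories, the boundary $2$-functor $\bfS\bA\to\bfH\bA\times\bfH\bA$ \emph{lifts isomorphisms uniquely}.
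\end{rem}

\begin{lemma}\label{lem:fibers}
Let $p\colon\cX\to\cY$ and $p'\colon\cX'\to\cY'$ be functors which lift isomorphisms uniquely, and let $H\colon\cX\to\cX'$ and $K\colon\cY\to\cY'$ be equivalences with $p'H=Kp$. For every $y\in\cY$, the functor $H$ is a bijection from the objects over $y$ to the objects over $Ky$.
\end{lemma}

\begin{proof}
Given $x'$ over $Ky$, choose an isomorphism $Hx\cong x'$. It lies over $K\psi$ for some $\psi\colon px\cong y$. Lift $\psi$ to $x\cong x_1$; then $Hx_1=x'$ by uniqueness of lifts. If $x_1,x_2$ lie over $y$ and $Hx_1=Hx_2$, then $H$ sends some isomorphism $x_1\cong x_2$ to the identity. This isomorphism lies over $\id_y$ since $K$ is faithful, so it is an identity.
\end{proof}

Part (ii) of the next lemma is \cite[Lemma A.1.1]{Moser}.

\begin{lemma}\label{lem:cancel}
Let $\rho\colon u\to w$ be a weakly horizontally invertible square over $(a,a')$.
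\begin{rome}
\item The map $\alpha\mapsto\rho\alpha$ is a bijection from the squares $t\to u$ over $(b,b')$ to the squares $t\to w$ over $(ab,a'b')$. Dually, $\alpha\mapsto\alpha\rho$ is a bijection from the squares $w\to t$ over $(b,b')$ to the squares $u\to t$ over $(ba,b'a')$.
\item Given adjoint equivalences $(a,c,\eta,\epsilon)$ and $(a',c',\eta',\epsilon')$, there is a unique $\gamma\colon w\to u$ over $(c,c')$ such that $(\eta,\eta')\colon\id_u\Rightarrow\gamma\rho$ and $(\epsilon,\epsilon')\colon\rho\gamma\Rightarrow\id_w$ are $2$-morphisms.
\item A vertical composite of weakly horizontally invertible squares is weakly horizontally invertible.
\end{rome}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:fibers} to the equivalences of hom-categories given by composing with $\rho$ and with $(a,a')$.

In (ii), the condition on $(\epsilon,\epsilon')$ prescribes $\rho\gamma$ by Remark~\ref{rem:transport}, so by (i) it holds for exactly one $\gamma$. As $\rho$ is an equivalence, there is a $2$-morphism $\nu\colon\id_u\Rightarrow\gamma\rho$ with $\rho\nu=(\epsilon,\epsilon')^{-1}\rho$. The triangle identities say that $a\eta=\epsilon^{-1}a$ and $a'\eta'=\epsilon'^{-1}a'$. Since whiskering with an equivalence is faithful, $\nu=(\eta,\eta')$.

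For (iii), extend the three horizontal sides to adjoint equivalences. By interchange, the vertical composite of the two squares given by (ii) is an inverse equivalence.
\end{proof}

\subsection{Double biequivalences and horns}

We recall the two notions from \cite{MSV,whi} which appear in Theorem~\ref{thmA}.

\begin{defn}
A double functor $F\colon\bA\to\bB$ is a \textbf{double biequivalence} if
\begin{enumerate}[label=(db\arabic*)]
\item each object $B$ of $\bB$ admits a horizontal equivalence $B\to FA$,
\item each horizontal morphism $FA\to FC$ is isomorphic in $\bfH\bB$ to $Fa$ for some $a\colon A\to C$,
\item each vertical morphism $v$ of $\bB$ admits a weakly horizontally invertible square $v\to Fu$,
\item $F$ is fully faithful on squares, that is, bijective on the squares with any given boundary in $\bA$.
\end{enumerate}
\end{defn}

The first assertion below is \cite[Proposition 3.12]{MSV}.

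\begin{lemma}\label{lem:dblbieq}
A double functor $F$ is a double biequivalence if and only if $\bfH F$ and $\bfS F$ are biequivalences. Double biequivalences satisfy $2$-out-of-$3$ and are closed under retracts and filtered colimits.
\end{lemma}

\begin{proof}
Assume (db1--4). Both $2$-functors are locally fully faithful by (db4), and surjective on objects up to equivalence by (db1) and (db3). Condition (db2) says that $\bfH F$ is locally essentially surjective. So is $\bfS F$: by (db2) and Remark~\ref{rem:transport}, any square $Fu\to Fw$ is isomorphic to one over some $(Fa,Fa')$, and (db4) applies. Conversely, if both $2$-functors are biequivalences, then (db1--3) are immediate and (db4) is Lemma~\ref{lem:fibers}.

Biequivalences satisfy $2$-out-of-$3$ and are closed under retracts. Each instance of (db1--4) involves finitely many cells and equations, so an instance in a filtered colimit comes from some stage, where it can be solved.
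\end{proof}

\begin{defn}
A \textbf{horn} in $\bA$ consists of a vertical morphism $w$ from $C$ to $C'$ and horizontal adjoint equivalences $a\colon A\to C$ and $a'\colon A'\to C'$. A \textbf{filler} is a vertical morphism $u$ with a weakly horizontally invertible square $\rho\colon u\to w$ over $(a,a')$. We say that $\bA$ is \textbf{weakly horizontally invariant} if all of its horns have fillers.
\end{defn}

This agrees with \cite[Definition 2.8]{whi}, since every equivalence extends to an adjoint one.

\section{The model structure}\label{sec:MS}

We now define the classes of maps. For a set $\cK$ of maps, we write $\cK$-inj for the maps with the right lifting property against $\cK$. A \emph{relative $\cK$-cell complex} is a transfinite composite of pushouts of maps in $\cK$.

\subsection{Cofibrations and trivial fibrations}

\begin{notation}\label{not:I}
Let $\cI$ consist of the following five maps between finite double categories: the map from the empty to the terminal double category; the boundary inclusions of the free horizontal morphism, the free vertical morphism, and the free square; and the map identifying two free squares with a common boundary.

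By inspection, $\cI$-inj consists of the double functors that are surjective on objects, full on both kinds of morphisms, and fully faithful on squares. We call these \textbf{trivial fibrations}. The class $\cC$ of \textbf{cofibrations} consists of the maps with the left lifting property against them.
\end{notation}

\begin{notation}
Let $\bW^-$ be the free double category on a horn; it is finitely presented. Define $J\colon\bW^-\to\bW$ by adjoining a vertical morphism $u$ and squares $\rho,\gamma$, and imposing the two equations of Lemma~\ref{lem:cancel}(ii). By that lemma, the extensions of a horn along $J$ are precisely its fillers. The map $J$, which is called $J_3$ in \cite{whi}, is a composite of five pushouts of maps in $\cI$, and so it is a cofibration.
\end{notation}

\begin{lemma}\label{lem:trivfib}
A trivial fibration $F\colon\bA\to\bB$ is a double biequivalence. Moreover, $\bA$ is weakly horizontally invariant if and only if $\bB$ is.
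\end{lemma}

\begin{proof}
Conditions (db1--3) hold with identities as witnesses, and (db4) is assumed. Fillers lift from $\bB$ to $\bA$ because $J$ is a cofibration. Conversely, any horn in $\bB$ lifts to $\bA$: lift its objects, then its morphisms, then the units, counits, and their inverses, whose equations hold by faithfulness on squares. A filler of the lifted horn maps to a filler of the given one.
\end{proof}

\begin{rem}\label{rem:normal}
The underlying horizontal category functor $\DblCat\to\mathrm{Cat}$ preserves colimits. Indeed, it has a right adjoint, which equips a category with a unique vertical morphism for each ordered pair of objects and a unique square for each boundary. The same holds vertically. Hence a relative $J$-cell complex $\bA\to\bA'$ leaves the horizontal category unchanged, and freely adjoins morphisms to the vertical category. Each vertical morphism of $\bA'$ thus has a unique \textbf{normal form}
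\[ u_nx_nu_{n-1}\cdots u_1x_1u_0\qquad(n\geq0), \]
where the $x_i$ are new generators and the $u_i$ are vertical morphisms of $\bA$, possibly identities.
\end{rem}

\subsection{Replacements and weak equivalences}

\begin{constr}
Let $R_1\bA$ be obtained from $\bA$ by attaching a copy of $\bW$ along every horn, and let $R\bA$ be the colimit of $\bA\to R_1\bA\to R_1R_1\bA\to\cdots$. This gives a functor $R$ and a natural relative $J$-cell complex $j_\bA\colon\bA\to R\bA$. Since $\bW^-$ and $\bW$ are finitely presented, $R\bA$ is weakly horizontally invariant, $R$ preserves filtered colimits, and $R\bA$ is countable whenever $\bA$ is.
\end{constr}

\begin{defn}
Let $\cW$ be the class of double functors $F$ for which $RF$ is a double biequivalence.
\end{defn}

\begin{rem}\label{rem:W}
By Lemma~\ref{lem:dblbieq}, the class $\cW$ satisfies $2$-out-of-$3$ and is closed under retracts and filtered colimits. It is therefore closed under transfinite composition.
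\end{rem}

We can now state Theorem~\ref{thmA} precisely, and reduce it to the results of Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
There is a cofibrantly generated model structure on $\DblCat$ in which
\begin{rome}
\item the cofibrations and trivial fibrations are those of Notation~\ref{not:I},
\item the class of weak equivalences is $\cW$,
\item an object is fibrant if and only if it is weakly horizontally invariant,
\item each $j_\bA$ is a fibrant replacement, and the weak equivalences between fibrant objects are the double biequivalences.
\end{rome}
\end{theorem}

\begin{proof}
Let $\cK$ be a set of representatives for the isomorphism classes of maps in $\cC\cap\cW$ between countable double categories. We use the recognition theorem \cite[Theorem 2.1.19]{Hovey} in the following form. In a locally presentable category, let $\cW$ be a class of maps containing the identities, satisfying $2$-out-of-$3$, and closed under retracts. Let $\cI$ and $\cK$ be sets of maps such that
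\begin{enumerate}[label=(\alph*)]
\item every relative $\cK$-cell complex is an $\cI$-cofibration and lies in $\cW$,
\item $\cI\text{-inj}=\cK\text{-inj}\cap\cW$.
\end{enumerate}
Then $\cI$ and $\cK$ generate the cofibrations and trivial cofibrations of a model structure with weak equivalences $\cW$.

Condition (a) follows from Proposition~\ref{prop:pushout} and Remark~\ref{rem:W}. In (b), the inclusion $\subseteq$ follows from $\cK\subseteq\cC$ and Proposition~\ref{prop:trivfibW}, and the other inclusion is Proposition~\ref{prop:countable}. This gives (i) and (ii). Finally, (iii) is Corollary~\ref{cor:fibrant}, and (iv) then follows from Lemma~\ref{lem:W}.
\end{proof}

\section{Quotients and path objects}\label{sec:constr}

This section contains the two constructions of trivial fibrations on which the proof rests.

\subsection{Quotients by coherent systems}

\begin{defn}
A \textbf{coherent system} $\Theta$ on $\bA$ consists of a sub-$2$-category of $\bfH\bA$ and one of $\bfV\bA$. Each must contain all objects and morphisms, and its hom-categories must be groupoids with at most one arrow from any object to any other. For parallel morphisms $a,b$ of either kind, we write $a\sim b$ if $\Theta$ contains a $2$-morphism $\theta_{a,b}\colon a\Rightarrow b$; thus $\theta_{a,a}$ is the identity. A double functor \textbf{collapses} $\Theta$ if it sends every $\theta_{a,b}$ to an identity $2$-morphism.
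\end{defn}

\begin{lemma}\label{lem:quotient}
The universal double functor $\bA\to\bA/\Theta$ collapsing a coherent system $\Theta$ is a trivial fibration. It is bijective on objects, and it identifies morphisms $a,b$ exactly when $a\sim b$.
\end{lemma}

\begin{proof}
The relation $\sim$ is a congruence on the horizontal and on the vertical category. For a square $\alpha\colon u\to w$ over $(a,a')$, and any $b\sim a$, $b'\sim a'$, $v\sim u$, $x\sim w$, declare
\[ \alpha\ \sim\ \theta_{v,u}\hc(\theta_{b,a}\vc\alpha\vc\theta_{a',b'})\hc\theta_{w,x}. \]
By interchange, changing the horizontal sides in this way commutes with changing the vertical sides. Since the $\theta$'s compose to $\theta$'s, it follows that $\sim$ is an equivalence relation on squares, and that
\begin{itemize}
\item[$(*)$] the class of $\alpha$ contains exactly one square for each choice of representatives of the classes of its four sides.
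\end{itemize}
Suppose that $\alpha\sim\alpha_1$ and $\beta\sim\beta_1$, and that $\alpha\hc\beta$ and $\alpha_1\hc\beta_1$ are defined. In $\alpha_1\hc\beta_1$ the two $\theta$'s along the common side cancel, and those along the top and the bottom compose to $\theta$'s. Hence $\alpha\hc\beta\sim\alpha_1\hc\beta_1$. Vertical composition is symmetric, and related morphisms have related identity squares.

By $(*)$, a composable array of classes has composable representatives, obtained by choosing a representative of each edge. So the classes form a double category $\bA/\Theta$, and the projection is a trivial fibration, again by $(*)$. The projection collapses $\Theta$, and any double functor collapsing $\Theta$ is constant on classes.
\end{proof}

We apply this to two pushouts. All that we need to know about them is their universal property and the normal form of Remark~\ref{rem:normal}.

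\begin{prop}\label{prop:bo}
Let $F\colon\bA\to\bB$ be a trivial fibration which is bijective on objects. Its pushout along a relative $J$-cell complex $\bA\to\bA'$ is a trivial fibration.
\end{prop}

\begin{proof}
As $F$ is fully faithful on squares, the globular squares that it sends to identity $2$-morphisms form a coherent system $\Theta$, with $a\sim b$ exactly when $Fa=Fb$. The induced map $\bA/\Theta\to\bB$ is bijective on objects and morphisms and fully faithful on squares, so it is an isomorphism.

Define a system $\Theta'$ on $\bA'$ as follows. Horizontally, take the image of $\Theta$. Vertically, relate two normal forms $u_nx_n\cdots x_1u_0$ and $v_nx_n\cdots x_1v_0$ whenever $u_i\sim v_i$ for all $i$, by the square
\[ \theta_{u_0,v_0}\vc\id_{x_1}\vc\cdots\vc\id_{x_n}\vc\theta_{u_n,v_n}. \]
By uniqueness of normal forms, this gives at most one square for each pair of morphisms. These squares are closed under both compositions and under inverses because $\Theta$ is, so $\Theta'$ is coherent. A double functor out of $\bA'$ collapses $\Theta'$ if and only if its restriction to $\bA$ collapses $\Theta$. Hence $\bA'\to\bA'/\Theta'$ is the pushout of $F$, and Lemma~\ref{lem:quotient} applies.
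\end{proof}

\begin{prop}\label{prop:Jcell}
A relative $J$-cell complex $I\colon\bA\to\bA'$ with weakly horizontally invariant source is a double biequivalence, and its target is weakly horizontally invariant.
\end{prop}

\begin{proof}
Both conclusions pass to filtered colimits, so by transfinite induction we may assume that $I$ adjoins a filler $(x,\xi)$ to a single horn. This horn already has a filler $(u,\rho)$ in $\bA$, and sending the new filler to the old one defines a retraction $Q\colon\bA'\to\bA$ of $I$. By Lemmas~\ref{lem:dblbieq} and~\ref{lem:trivfib}, it suffices to show that $Q$ is a trivial fibration.

By Lemma~\ref{lem:cancel}(i), there is a unique $\theta\colon x\to u$ over identities with $\rho\theta=\xi$. Exchanging the two fillers gives its horizontal inverse. For a vertical morphism $t=u_nx\cdots xu_0$ in normal form, consider the horizontally invertible square
\[ \theta_t=\id_{u_0}\vc\theta\vc\cdots\vc\theta\vc\id_{u_n}\colon t\to IQt. \]
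We have $\theta_{t't}=\theta_t\vc\theta_{t'}$. So the squares $\theta_s^{-1}\theta_t$ for $Qs=Qt$, together with the identity $2$-morphisms of $\bfH\bA'$, form a coherent system $\Theta$.

A double functor $G$ collapses $\Theta$ if and only if $G\theta$ is an identity. By Lemma~\ref{lem:cancel}(i), this holds if and only if $G$ identifies the two fillers, that is, $G=GIQ$. Thus $Q$ has the universal property of $\bA'\to\bA'/\Theta$, and Lemma~\ref{lem:quotient} applies.
\end{proof}

\subsection{Path objects}

For a $2$-category $\cX$, let $\Eq(\cX)$ be the following category. Its objects are the equivalences in $\cX$. A morphism from $f$ to $g$ is a triple $(b,a,\varphi)$, where $\varphi\colon af\Rightarrow gb$ is invertible. Composition is by pasting.

\begin{constr}
The \textbf{path object} $P\bA$ is the double category whose objects and horizontal morphisms form $\Eq(\bfH\bA)$, and whose vertical morphisms and squares form $\Eq(\bfS\bA)$. Explicitly, a vertical morphism from $f$ to $f'$ is a weakly horizontally invertible square over $(f,f')$. A square with left side $\sigma$, right side $\tau$, top $(b,a,\varphi)$, and bottom $(b',a',\varphi')$ is a pair of squares of $\bA$, namely $\beta$ over $(b,b')$ and $\alpha$ over $(a,a')$, such that
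\begin{equation}\label{eq:path}
\varphi\vc(\beta\hc\tau)=(\sigma\hc\alpha)\vc\varphi'.
\end{equation}
Vertical composites and identities are computed in $\bA$. This makes sense for vertical morphisms by Lemma~\ref{lem:cancel}(iii), and for squares by applying \eqref{eq:path} twice. The axioms are inherited from $\bA$, as a square is determined by its boundary and the pair $(\beta,\alpha)$.

Taking sources and targets of equivalences gives $d_0,d_1\colon P\bA\to\bA$. Taking identity equivalences gives a common section $\iota\colon\bA\to P\bA$. All of this is natural in $\bA$. We call a double functor $H\colon\bC\to P\bA$ a \textbf{homotopy} from $d_0H$ to $d_1H$.
\end{constr}

\begin{prop}\label{prop:path}
Let $F\colon\bA\to\bB$ be a double biequivalence with $\bA$ weakly horizontally invariant, and let $\bP_F$ be the pullback of $d_1\colon P\bB\to\bB$ along $F$. Then the double functor $\pi\colon\bP_F\to\bB$ induced by $d_0$ is a trivial fibration.
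\end{prop}

\begin{proof}
An object of $\bP_F$ over $B$ is a pair $(A,f)$ with $f\colon B\to FA$ a horizontal equivalence. So $\pi$ is surjective on objects by (db1).

Let $(A,f)$ and $(C,g)$ lie over the ends of a horizontal morphism $b$. As $f$ is an equivalence, (db2) gives $a\colon A\to C$ with $(Fa)f\cong gb$. This lifts $b$.

Let $(A,f)$ and $(A',f')$ lie over the ends of a vertical morphism $v$. By (db3), there is a weakly horizontally invertible $\delta\colon v\to Fw$, say over $(g,g')$. Since $\bfH F$ is a biequivalence, there are horizontal equivalences $a,a'$ with $g\cong(Fa)f$ and $g'\cong(Fa')f'$. By Remark~\ref{rem:transport}, we may assume that these isomorphisms are equalities. Choose a filler $\rho\colon u\to w$ over $(a,a')$ in $\bA$. Lemma~\ref{lem:cancel}(i) gives $\sigma\colon v\to Fu$ over $(f,f')$ with $\delta=(F\rho)\sigma$. It is an equivalence in $\bfS\bB$ because $\delta$ and $F\rho$ are, so $(u,\sigma)$ lifts $v$.

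Finally, fix a boundary in $\bP_F$ and a square $\beta$ filling its image under $\pi$. By \eqref{eq:path}, a lift of $\beta$ is a square $\alpha$ of $\bA$, with prescribed boundary, such that
\[ \sigma\hc F\alpha=\varphi\vc(\beta\hc\tau)\vc\varphi'^{-1}. \]
There is exactly one, by Lemma~\ref{lem:cancel}(i) and (db4).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that $\cW$ contains the relative $J$-cell complexes and the trivial fibrations. The pushout argument in the next proof is taken from \cite[\S2.1]{GMSV}.

\begin{lemma}\label{lem:W}
A double functor between weakly horizontally invariant double categories is in $\cW$ if and only if it is a double biequivalence. Every relative $J$-cell complex is in $\cW$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:Jcell}, the naturality of $j$, and $2$-out-of-$3$.

Let $I\colon\bA\to\bB$ be a relative $J$-cell complex, and form the pushout $\bD=R\bA\sqcup_\bA R\bB$ of $j_\bA$ and $j_\bB I$. Both coprojections are double biequivalences by Proposition~\ref{prop:Jcell}. The map $(RI,\id)\colon\bD\to R\bB$ is a retraction of the second, so it is a double biequivalence. Its composite with the first is $RI$.
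\end{proof}

\begin{lemma}\label{lem:defret}
Let $S\colon\bA\to\bB$ have a retraction $Q$, and suppose that there is a homotopy $H$ from $j_\bB$ to $j_\bB SQ$. Then $S$ and $Q$ are in $\cW$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:path}, applied to the identity of $R\bB$, says that $d_0\colon PR\bB\to R\bB$ is a trivial fibration. By Lemmas~\ref{lem:trivfib} and~\ref{lem:W}, both $d_0$ and $j_\bB=d_0H$ are in $\cW$. By $2$-out-of-$3$, so are, in turn, $\iota$, $d_1$, $H$, $d_1H=j_\bB SQ$, and $SQ$. Now $S$ is a retract of $SQ$, so $S\in\cW$, and then $Q\in\cW$.
\end{proof}

\begin{prop}\label{prop:trivfibW}
Every trivial fibration $F\colon\bA\to\bB$ is in $\cW$.
\end{prop}

\begin{proof}
Suppose first that $F$ is bijective on objects. Its pushout $R\bA\to\bB'$ along $j_\bA$ is a trivial fibration by Proposition~\ref{prop:bo}, and so lies in $\cW$ by Lemmas~\ref{lem:trivfib} and~\ref{lem:W}. Since $j_\bA$ and $\bB\to\bB'$ are relative $J$-cell complexes, $F\in\cW$ by $2$-out-of-$3$.

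In general, let $\bC$ have the objects of $\bA$, and let its morphisms and squares between given objects be those of $\bB$ between their images. Then $F$ factors as a trivial fibration $\bA\to\bC$ which is bijective on objects, followed by the projection $Q\colon\bC\to\bB$. A section of $F$ on objects determines a section $S$ of $Q$. The identities $\id_{QC}$ and $\id_{Qu}$ of $\bB$ define horizontal isomorphisms $C\to SQC$ and horizontally invertible squares $u\to SQu$ in $\bC$. They are strictly natural and respect vertical composites and identities, as one sees by applying $Q$. So they form a homotopy from $\id_\bC$ to $SQ$, in which every $\varphi$ is an identity. Composing it with $Pj_\bC$, we get $Q\in\cW$ from Lemma~\ref{lem:defret}.
\end{proof}

We turn to the trivial cofibrations.

\begin{lemma}\label{lem:retraction}
Let $I\colon\bA\to\bB$ be in $\cC\cap\cW$, with $\bA$ weakly horizontally invariant. Then there are a retraction $Q$ of $I$ and a homotopy $H$ from $j_\bB$ to $j_\bB IQ$ such that $HI=\iota j_\bB I$.
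\end{lemma}

\begin{proof}
The map $F=j_\bB I$ is a double biequivalence by Lemma~\ref{lem:W}. Proposition~\ref{prop:path} therefore provides a lift $(H,Q)$ in the following square.
\begin{center}
\begin{tikzpicture}
\node (A) at (0,0) {$\bA$};
\node (P) at (3,0) {$\bP_F$};
\node (B) at (0,-1.6) {$\bB$};
\node (R) at (3,-1.6) {$R\bB$};
\draw[->] (A) -- node[above,scale=.8]{$(\iota F,\id_\bA)$} (P);
\draw[->] (A) -- node[left,scale=.8]{$I$} (B);
\draw[->] (P) -- node[right,scale=.8]{$\pi$} (R);
\draw[->] (B) -- node[below,scale=.8]{$j_\bB$} (R);
\draw[->,dashed] (B) -- node[fill=white,scale=.8]{$(H,Q)$} (P);
\end{tikzpicture}
\end{center}
The upper triangle gives $HI=\iota F$ and $QI=\id_\bA$, the lower one gives $d_0H=j_\bB$, and $d_1H=FQ$ by definition of $\bP_F$.
\end{proof}

\begin{prop}\label{prop:pushout}
The class $\cC\cap\cW$ is closed under pushouts.
\end{prop}

\begin{proof}
Let $K\colon\bC\to\bD$ be the pushout of a map $I\colon\bA\to\bB$ in $\cC\cap\cW$ along $G\colon\bA\to\bC$, and write $G'\colon\bB\to\bD$ for the other coprojection. We must show that $K\in\cW$.

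Suppose first that $\bA$ is weakly horizontally invariant, and take $Q$ and $H$ from Lemma~\ref{lem:retraction}. The maps $\id_\bC$ and $GQ$ induce a retraction $Q'$ of $K$. The maps
\[ \iota j_\bD K\colon\bC\to PR\bD\qquad\text{and}\qquad(PRG')H\colon\bB\to PR\bD \]
both restrict to $\iota j_\bD KG$ on $\bA$, and so they induce $H'\colon\bD\to PR\bD$. Restricting to $\bB$ and to $\bC$ shows that $d_0H'=j_\bD$ and $d_1H'=j_\bD KQ'$. Hence $K\in\cW$ by Lemma~\ref{lem:defret}.

In general, let $I_1$ be the pushout of $I$ along $j_\bA$, and let $K_1$ be the pushout of $K$ along $j_\bC$. By Lemma~\ref{lem:W} and $2$-out-of-$3$, we have $I_1\in\cC\cap\cW$, and it suffices to show that $K_1\in\cW$. Since $j_\bC G=(RG)j_\bA$, the map $K_1$ is a pushout of $I_1$, and the first case applies.
\end{proof}

\begin{cor}\label{cor:fibrant}
A double category $\bC$ has the extension property against all maps in $\cC\cap\cW$ if and only if it is weakly horizontally invariant.
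\end{cor}

\begin{proof}
The condition is necessary because $J\in\cC\cap\cW$. If it holds, then the pushout of a map in $\cC\cap\cW$ along any map into $\bC$ has a retraction, by Proposition~\ref{prop:pushout} and Lemma~\ref{lem:retraction}. This gives the extension.
\end{proof}

It remains to see that the set $\cK$ of countable trivial cofibrations is large enough.

\begin{prop}\label{prop:countable}
Every map $F\colon\bA\to\bB$ in $\cK\text{\textnormal{-inj}}\cap\cW$ is a trivial fibration.
\end{prop}

\begin{proof}
Consider a lifting problem from a map $\bC\to\bD$ in $\cI$ to $F$. Let $F_\lambda\colon\bA_\lambda\to\bB_\lambda$ range over the restrictions of $F$ to countable double subcategories containing the images of $\bC$ and $\bD$. Any countable family of these has an upper bound, and $RF=\operatorname{colim}_\lambda RF_\lambda$. There are only countably many instances of (db1--4) for $RF_\lambda$. All of them are solved in $RF$, and hence in $RF_\mu$ for a single $\mu\geq\lambda$. Iterating, we obtain a chain $\lambda_0\leq\lambda_1\leq\cdots$ whose union $F_\omega\colon\bA_\omega\to\bB_\omega$ is countable and lies in $\cW$.

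The small object argument for $\cI$, with $\omega$ steps, factors $\bA_\omega\sqcup_\bC\bD\to\bB_\omega$ as a cofibration into a countable double category $\bE$, followed by a trivial fibration. The cofibration $\bA_\omega\to\bE$ is in $\cW$ by Proposition~\ref{prop:trivfibW} and $2$-out-of-$3$, so it is isomorphic to a map in $\cK$. Hence the inclusion $\bA_\omega\to\bA$ extends to a map $\bE\to\bA$ over $\bB$. Its restriction to $\bD$ solves the lifting problem.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and so of Theorem~\ref{thmA}.

\section{Comparison with the one-step replacement}\label{sec:example}

In this section we prove Theorem~\ref{thmB}. The reason behind it is that fillers can make a \emph{pinwheel} composable, and so create new horizontal equivalences. The pinwheel is the basic non-composable arrangement of squares studied by Dawson and Par\'e \cite{DP}.

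We first recall \cite[Construction 3.12]{whi}. For a $2$-category $\cX$, the double category $\bH^\simeq\cX$ has the morphisms of $\cX$ as horizontal morphisms and the adjoint equivalences as vertical ones. Its squares $u\to w$ over $(a,a')$ are the $2$-morphisms $wa\Rightarrow a'u$. Let $\bH\cX\subseteq\bH^\simeq\cX$ be the part with trivial vertical morphisms, and let $\Eadj$ be the free adjoint equivalence. Then $\bA^{\whi}$ is obtained by attaching one copy of $\bH\Eadj\to\bH^\simeq\Eadj$ along each horizontal adjoint equivalence of $\bA$.

\begin{rem}\label{rem:onestep}
As in Remark~\ref{rem:normal}, the horizontal category of $\bA^{\whi}$ is that of $\bA$. Its vertical category is generated by that of $\bA$ and by morphisms $t$ which admit a square from $t$ to an identity over $(a,\id)$, where $a$ is a horizontal equivalence \emph{of $\bA$}.

Let $G$ be a group, viewed as a $2$-category with one object and trivial $2$-morphisms. Then $\bH^\simeq G$ consists of the commutative squares in $G$, so it is weakly horizontally invariant, and every map $\bA\to\bH^\simeq G$ extends to $R\bA$. Every such map also extends to $\bA^{\whi}$, since a map $\bH\Eadj\to\bH^\simeq G$ is a $2$-functor $\Eadj\to G$, to which we can apply $\bH^\simeq$.
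\end{rem}

\begin{constr}
Let $\bA$ have one object. Its horizontal monoid is the product of the free monoid on $p$ with the free abelian group on $a,b,c,f,g,h,k$. Its vertical monoid is the free abelian group on $l,r,u,v,w,z,x$. Its squares are determined by their boundaries. They are the identity squares of both kinds, the five tiles below, and the vertical inverses of these tiles, obtained by exchanging top and bottom and inverting both vertical sides.
\begin{center}
\begin{tikzpicture}[scale=1.4,baseline=(current bounding box.center),
lab/.style={fill=white,inner sep=1.5pt,scale=.8}]
\draw (0,0) rectangle (3,-3);
\draw (0,-1)--(2,-1) (2,0)--(2,-2) (1,-2)--(3,-2) (1,-1)--(1,-3);
\node at (1,-.5) {$\alpha$}; \node at (2.5,-1) {$\beta$};
\node at (2,-2.5) {$\gamma$}; \node at (.5,-2) {$\delta$};
\node at (1.5,-1.5) {$\mu$};
\node[lab] at (1,0) {$p^2$}; \node[lab] at (2.5,0) {$a$};
\node[lab] at (.5,-1) {$g$}; \node[lab] at (1.5,-1) {$f$};
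\node[lab] at (1.5,-2) {$k$}; \node[lab] at (2.5,-2) {$h$};
\node[lab] at (.5,-3) {$b$}; \node[lab] at (2,-3) {$c$};
\node[lab] at (0,-.5) {$l$}; \node[lab] at (0,-2) {$l^{-1}$};
\node[lab] at (1,-1.5) {$w$}; \node[lab] at (1,-2.5) {$z$};
\node[lab] at (2,-.5) {$u$}; \node[lab] at (2,-1.5) {$v$};
\node[lab] at (3,-1) {$r$}; \node[lab] at (3,-2.5) {$r^{-1}$};
\end{tikzpicture}
\qquad
$\begin{array}{c|cccc}
 &\text{top}&\text{bottom}&\text{left}&\text{right}\\\hline
\alpha&p^2&gf&l&u\\
\beta&a&h&uv&r\\
\gamma&kh&c&z&r^{-1}\\
\delta&g&b&l^{-1}&wz\\
\mu&f&k&w&v
\end{array}$
\end{center}
No side of a tile is trivial, the ten horizontal sides are distinct, and no left side equals a right side or its inverse. So a tile or inverse tile composes only with its own identities and with its vertical inverse. The listed squares are therefore closed under composition, and $\bA$ is a double category. All $2$-morphisms of $\bfH\bA$ are identities, so no horizontal equivalence of $\bA$ involves $p$.
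\end{constr}

\begin{lemma}\label{lem:pinwheel}
The morphism $p$ is a horizontal equivalence in $R\bA$.
\end{lemma}

\begin{proof}
In $R\bA$, choose fillers $\alpha_2$ over $(1,f)$ with right side $u$, and $\alpha_2'$ over $(f,1)$ with right side $u^{-1}$. By Lemma~\ref{lem:cancel}(i), we can write $\alpha=\alpha_1\hc\alpha_2$ and $\alpha^{-1}=\alpha_1'\hc\alpha_2'$, with $\alpha_1$ over $(p^2,g)$ and $\alpha_1'$ over $(g,p^2)$. The pinwheel and its mirror image can now be composed:
\begin{align*}
\sigma&=(\alpha_1\vc\delta)\hc\bigl(((\alpha_2\vc\mu)\hc\beta)\vc\gamma\bigr)\colon\ p^2a\Rightarrow bc,\\
\tau&=(\delta^{-1}\vc\alpha_1')\hc\bigl(\gamma^{-1}\vc((\mu^{-1}\vc\alpha_2')\hc\beta^{-1})\bigr)\colon\ bc\Rightarrow p^2a.
\end{align*}
In $\sigma\vc\tau$ the tiles $\delta,\gamma,\mu,\beta$ cancel, leaving
\[ (\alpha_1\vc\alpha_1')\hc(\alpha_2\vc\alpha_2')\hc e_a=(\alpha\vc\alpha^{-1})\hc e_a=e_{p^2a}. \]
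For the other composite, put $\theta=(\alpha_2'\vc\alpha_2)\hc e_{f^{-1}}$. Then $\alpha_2'\vc\alpha_2=\theta\hc e_f$ and $(\alpha_1'\vc\alpha_1)\hc\theta=e_g$. As $\theta$ has trivial top and bottom, interchange moves it from the right column to the left one:
\begin{align*}
\tau\vc\sigma&=\bigl(\delta^{-1}\vc\alpha_1'\vc\alpha_1\vc\delta\bigr)\hc\bigl(\gamma^{-1}\vc((\mu^{-1}\vc(\theta\hc e_f)\vc\mu)\hc e_h)\vc\gamma\bigr)\\
&=\bigl(\delta^{-1}\vc((\alpha_1'\vc\alpha_1)\hc\theta)\vc\delta\bigr)\hc\bigl(\gamma^{-1}\vc((\mu^{-1}\vc\mu)\hc e_h)\vc\gamma\bigr)=e_b\hc e_c.
\end{align*}
Thus $p^2a\cong bc$. Since $a,b,c$ are invertible, $p^2$ is an equivalence, and hence so is $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $F=j_\bA\colon\bA\to R\bA$, which is a weak equivalence, and let $G=\langle p,x\mid p^2=1\rangle$. Sending $p$ and $x$ to themselves, and all other generators to $1$, defines a double functor $\bA\to\bH^\simeq G$. By Remark~\ref{rem:onestep}, it extends to $R\bA$ and then to a map $D\colon(R\bA)^{\whi}\to\bH^\simeq G$. By Remarks~\ref{rem:normal} and~\ref{rem:onestep}, $D$ sends all horizontal morphisms into $\langle p\rangle$. It sends the horizontal equivalences of $\bA$ to $1$, so it sends the vertical morphisms in the image of $F^{\whi}$ into $\langle x\rangle$.

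By Lemma~\ref{lem:pinwheel}, there is a vertical morphism $t$ in $R\bA$ with a square from $t$ to the identity over $(p,1)$. Then $Dt=p$. If $F^{\whi}$ satisfied (db3) at the vertical morphism $xtx$, applying $D$ would give $xpx\in\langle p\rangle\langle x\rangle\langle p\rangle$. This is false in the free product $G=\langle p\rangle*\langle x\rangle$.
\end{proof}

\begin{rem}
The boundary of $\sigma$ lies in $\bA$ but bounds no square there. So a relative $J$-cell complex need not be full on squares, contrary to \cite[Proposition 4.8]{whi}. By Proposition~\ref{prop:Jcell}, this cannot happen when the source is weakly horizontally invariant, which is the only case in which our proof uses full faithfulness of such a map.
\end{rem}

\end{document}
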